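\documentclass{amsart}
\usepackage{mathptmx, amssymb, amsmath, enumerate, hyperref}

\DeclareMathAlphabet{\mathcal}{OMS}{cmsy}{m}{n}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}

\def\ge{\geqslant}
\def\le{\leqslant}
\def\bar{\overline}
\def\to{\longrightarrow}

\def\depth{\operatorname{depth}}
\def\height{\operatorname{height}}
\def\pd{\operatorname{pd}}
\def\Ext{\operatorname{Ext}}
\def\Tor{\operatorname{Tor}}
\def\Proj{\operatorname{Proj}}
\def\Spec{\operatorname{Spec}}
\def\Sym{\operatorname{Sym}}
\def\RGamma{\mathrm{R}\Gamma}
\def\Ltensor{\otimes^{\mathrm{L}}}

\def\frakm{\mathfrak{m}}
\def\frakn{\mathfrak{n}}
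\def\frakp{\mathfrak{p}}
\def\frakq{\mathfrak{q}}

\def\FF{\mathbb{F}}
\def\PP{\mathbb{P}}

\def\calE{\mathcal{E}}
\def\calH{\mathcal{H}}
\def\calK{\mathcal{K}}
\def\calM{\mathcal{M}}
\def\calO{\mathcal{O}}

\begin{document}
\title{Nonvanishing of the cohomology of thickenings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X=\Proj R/I$ be a local complete intersection of codimension $c$ in $\PP^n$, over any field. We prove that $X$ is a complete intersection as soon as $R/I^t$ has depth at least $2c$ for a single integer $t\ge c$. There is no condition on the degree of $X$ or on the number of its equations, and both constants are optimal for $c=2$ and $c=3$. Hartshorne's conjecture on complete intersections is thereby equivalent to a vanishing statement for the $c$-th power of $I$. The criterion holds in every regular local ring. When $\dim X\ge 3c-2$, we deduce that $X$ is a complete intersection if $I$ is strongly Cohen--Macaulay, and that a power $I^t$ with $t\ge c$ has the injectivity property asked about by Eisenbud, Musta\c{t}\u{a}, and Stillman only if $X$ is a complete intersection.
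\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
\label{section:introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $R=\FF[x_0,\dots,x_n]$ be a standard graded polynomial ring over a field, with homogeneous maximal ideal $\frakm$. Let $X\subset\PP^n$ be a nonempty closed subscheme that is a local complete intersection (lci) of pure codimension $c\ge1$, and let $I$ be its saturated ideal. The cohomology of the thickenings $X_t=\Proj R/I^t$ is recorded by the modules $H^k_\frakm(R/I^t)$, since
\[
{H^k_\frakm(R/I^t)}_j=H^{k-1}(X_t,\calO_{X_t}(j))\quad\text{for }k\ge2.
\]
For $X$ smooth of characteristic zero and $k\le\dim X$, Bhatt, Blickle, Lyubeznik, Singh, and Zhang show that these groups vanish for $j<0$, and that for fixed $j$ they stabilize as $t$ grows; they have corresponding results for lci varieties \cite{BBLSZ}.

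If $X$ is a complete intersection, then $H^k_\frakm(R/I^t)=0$ for all $t$ and all $k\le\dim X$. In this paper we prove a strong converse. If $X$ is not a complete intersection, then every power of $I$ from the $c$-th onwards has local cohomology of index less than $2c$, however large the dimension of $X$ may be, and one can say in which degree it occurs:

\begin{theorem}
\label{theorem:graded}
Let $X\subset\PP^n$ be lci of pure codimension $c$, over a field of any characteristic. Suppose that $X$ is not a complete intersection. Then there is an integer $a$, the degree of a minimal generator of $I$, such that for each $t\ge c$ one has
\[
{H^k_\frakm(R/I^t)}_{at-k-1}\neq0\quad\text{for some }k<2c.
\]
\end{theorem}

\begin{corollary}
\label{corollary:hartshorne}
Let $X\subset\PP^n$ be lci of pure codimension $c$, with $\dim X\ge 2c-1$. Then $X$ is a complete intersection if and only if $H^k_\frakm(R/I^c)=0$ for each $k<2c$.
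\end{corollary}

Hartshorne conjectured that a smooth subvariety of $\PP^n$ with $\dim X>2c$ is a complete intersection \cite{Hartshorne}. The corollary shows that, throughout this range, the conjecture is equivalent to a vanishing theorem for one explicit power of $I$. The model for such a statement is the theorem of Evans and Griffith that in codimension two the conjecture is equivalent to projective normality \cite{EG}. The classical criteria that apply in arbitrary codimension restrict instead the number of equations \cite{Faltings:criterion}, their degrees \cite{IR}, or the degree of $X$; for the last, see \cite{ESS} and the recent work \cite{Fedorov}.

The grading is needed only to locate the degree. We say that a proper ideal $I$ of a local ring $(R,\frakm)$ is \emph{lci of height $c$ on the punctured spectrum} if $\height I=c\ge1$ and, for each prime $\frakp$ with $I\subseteq\frakp\subsetneq\frakm$, the ideal $I_\frakp$ is generated by a regular sequence of length $c$. We call $I$ a \emph{complete intersection} if it is itself generated by a regular sequence.

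\begin{theorem}
\label{theorem:local}
Let $R$ be a regular local ring, possibly of mixed characteristic, and let $I$ be an ideal that is lci of height $c$ on the punctured spectrum. If
\[
\depth R/I^t\ge 2c\quad\text{for some }t\ge c,
\]
then $I$ is a complete intersection.
\end{theorem}

For $c=2$ and $c=3$, neither inequality can be weakened; see Examples~\ref{example:2x3} and~\ref{example:pfaffian}. The hypotheses on $I$ and on $R$ cannot be dropped either, by Examples~\ref{example:nonlci} and~\ref{example:nonregular}.

The theorem of Cowsik and Nori \cite{CN} reaches the same conclusion for ideals that are only generically complete intersections, but it requires infinitely many of the rings $R/I^t$ to be Cohen--Macaulay. Statements about a single power are known for licci ideals \cite{HU:powers} and for Stanley--Reisner ideals \cite{TT}. If one allows $t$ to be sufficiently large \emph{in terms of $I$}, then Theorem~\ref{theorem:local} follows from the Burch--Brodmann inequality and a dimension count, as we explain in Remark~\ref{remark:asymptotic}. The substance of the theorem is that the exponent $t=c$ already works, for every ideal.

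This uniformity matters in applications, because the available lower bounds for the depth of $R/I^t$ decrease with $t$. Recall that $I$ is \emph{strongly Cohen--Macaulay} if each nonzero Koszul homology module of a generating set is a maximal Cohen--Macaulay $R/I$-module. For these ideals we obtain, in \S\ref{section:koszul}, a local form of Hartshorne's conjecture with a bound that is linear in the codimension:

\begin{theorem}
\label{theorem:scm}
Let $I$ be a strongly Cohen--Macaulay ideal of a regular local ring $R$ that is lci of height $c$ on the punctured spectrum. If $\dim R/I\ge 3c-1$, then $I$ is a complete intersection.

In particular, if $X\subset\PP^n$ is lci of codimension $c$ with $\dim X\ge 3c-2$, and the ideal of $X$ is strongly Cohen--Macaulay, then $X$ is a complete intersection.
\end{theorem}

Licci ideals are strongly Cohen--Macaulay \cite{Huneke}. For that smaller class, linkage theory gives bounds that do not depend on $c$, see \cite{HU:linkage}.

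One motivation for \cite{BBLSZ} was a question of Eisenbud, Musta\c{t}\u{a}, and Stillman \cite{EMS} on the injectivity of the maps from $\Ext$ modules to local cohomology. For smooth $X$ of characteristic zero, injectivity holds in each fixed graded component for $t\gg0$ by \cite[Corollary~1.2]{BBLSZ}, and an example there shows that $t$ must depend on the component. In small codimension, we show in \S\ref{section:ext} that only complete intersections avoid this dependence:

\begin{theorem}
\label{theorem:ext}
Let $X\subset\PP^n$ be lci of pure codimension $c$, over a field of any characteristic, with $\dim X\ge 3c-2$. Consider the natural maps
\[
\Ext^k_R(R/I^t,R)\to H^k_I(R).
\]
Then the following are equivalent:
\begin{enumerate}[\quad\rm(1)]
\item $X$ is a complete intersection.
\item The maps are injective for all $t\ge1$ and all $k$.
\item For some $t\ge c$, the maps are injective for all $k\ge 2c$.
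\end{enumerate}
\end{theorem}

The proof of Theorems~\ref{theorem:graded} and~\ref{theorem:local} is given in \S\ref{section:nonvanishing}. If $I$ is not a complete intersection, then some equation $f$ is singular along a subvariety $Z$ of $X$ of codimension at most $2c$ in the ambient space; the coefficients of $f$ may have to be taken on the normalization of $Z$. Thus $f$ vanishes in $I\otimes\calO_Z$. It need not vanish in the derived tensor product, but we show that $f^t$ does vanish in $I^t\Ltensor\calO_Z$ once $t\ge c$. A big Cohen--Macaulay module for the cone over $Z$ then shows that $f^t$ cannot be a minimal generator of $I^t$ unless $I^t$ has local cohomology of small index. This last step adapts the argument of Evans and Griffith for order ideals \cite{EG}. Tensor powers of maps of complexes are also combined with big Cohen--Macaulay modules by Avramov, Iyengar, and Neeman \cite{AIN}.

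These results do not settle Hartshorne's conjecture, since we do not prove the vanishing in Corollary~\ref{corollary:hartshorne}. The method gives no information for $t<c$, and it concerns the powers $I^t$ rather than their saturations. We do not know whether the constants are optimal for $c\ge4$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Nonvanishing of the cohomology of thickenings}
\label{section:nonvanishing}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We index complexes cohomologically. We write $D^{\le s}$ and $D^{\ge s}$ for the objects of the derived category with cohomology in the indicated degrees, and $\tau^{\le s}$, $\tau^{>s}$ for the canonical truncations. The following filtration of the minimal generators of a module lets us treat the local and graded statements together:

\begin{definition}
Let $(R,\frakm,\FF)$ be a regular local ring, or a standard graded polynomial ring, and let $M$ be a finitely generated $R$-module. For an integer $s$, set $\Phi_s(M)$ to be the image of the map
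\[
H^0\big(\tau^{\le s}\RGamma_\frakm(M)\Ltensor_R\FF\big)\to H^0(M\Ltensor_R\FF)=M/\frakm M
\]
induced by $\tau^{\le s}\RGamma_\frakm(M)\to\RGamma_\frakm(M)\to M$.
\end{definition}

The subspace $\Phi_s(M)$ is unchanged by $\frakm$-adic completion.

\begin{lemma}
\label{lemma:filtration}
With the notation above:
\begin{enumerate}[\quad\rm(1)]
\item If $s\ge\dim R$, then $\Phi_s(M)=M/\frakm M$.
\item If $\Phi_s(M)\neq0$, then $H^i_\frakm(M)\neq0$ for some $i\le s$.
\item If $R$ and $M$ are graded, then $\Phi_s(M)$ is a graded subspace of $M/\frakm M$. If it is nonzero in degree $e$, then ${H^i_\frakm(M)}_{e-i}\neq0$ for some $i\le s$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1) the truncation has no effect, and $\RGamma_\frakm(M)\Ltensor_R\FF\simeq M\Ltensor_R\FF$. Assertion (2) is clear. In (3), the map defining $\Phi_s(M)$ preserves degrees. Its source has a finite filtration by subquotients of the modules
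\[
\Tor^R_i(H^i_\frakm(M),\FF),\qquad i\le s.
\]
Computing with the Koszul complex, the degree $e$ component of the $i$-th of these modules is a subquotient of $\wedge^iR_1\otimes_\FF{H^i_\frakm(M)}_{e-i}$.
\end{proof}

Write $F(I)=\bigoplus_{t\ge0}I^t/\frakm I^t$ for the fiber ring of $I$. Its Krull dimension is the analytic spread $\ell(I)$. The main result of this section is:

\begin{theorem}
\label{theorem:main}
Let $(R,\frakm,\FF)$ be a complete regular local ring of dimension $N$, with $\FF$ algebraically closed. Let $I$ be an ideal that is lci of height $c<N$ on the punctured spectrum, and is not a complete intersection.

Then each generating set of $I$ contains elements $f_0,\dots,f_c$ whose classes in $F(I)_1$ are algebraically independent over $\FF$. For any such elements, there is a nonzero $\FF$-linear combination $f\in F(I)_1$ of their classes such that
\[
f^t\in\Phi_{2c}(I^t)\quad\text{for each }t\ge c.
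\]
\end{theorem}

Until this theorem is proved, $R$ and $I$ are as in its statement.

\subsection*{Singular equations}

The first assertion of the theorem is due to Cowsik and Nori \cite{CN}; we include the short argument.

\begin{lemma}
\label{lemma:spread}
One has $\ell(I)>c$. Consequently, each generating set of $I$ contains $c+1$ elements whose classes in $F(I)$ are algebraically independent over $\FF$.
\end{lemma}

\begin{proof}
Suppose that $\ell(I)\le c$. As $\FF$ is infinite, $I$ has a reduction $J$ generated by $c$ elements. Since $J$ has height $c$, it is a complete intersection. Each associated prime $\frakp$ of $R/J$ is therefore a minimal prime of $I$ of height $c$, and in particular $\frakp\neq\frakm$. The ideal $I_\frakp$ is generated by a regular sequence, so it has no proper reduction, and $I_\frakp=J_\frakp$. Hence $I=J$, contrary to the hypothesis. The last assertion holds because the classes of a generating set of $I$ generate the $\FF$-algebra $F(I)$, which has dimension at least $c+1$.
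\end{proof}

Next, we produce an equation whose conormal class vanishes on a large subvariety.

\begin{lemma}
\label{lemma:singular}
Assume that $N>2c$, and let $f_0,\dots,f_c$ be elements of $I$. Then there exist a local domain $(S,\frakn)$ that is a module-finite $R/I$-algebra with $\dim S\ge N-2c$, and elements $b_0,\dots,b_c$ of $S$, not all in $\frakn$, such that
\[
g:=\sum_{i=0}^c f_i\otimes b_i\ \in\ I\otimes_RS
\]
vanishes on $V:=\Spec S\setminus\{\frakn\}$.
\end{lemma}

\begin{proof}
The module $I/I^2$ defines a vector bundle $\calE$ of rank $c$ on the nonempty scheme $U:=\Spec(R/I)\setminus\{\frakm\}$, and each $f_i$ gives a section of $\calE$. Let $j$ be the least integer such that $f_0,\dots,f_j$ are linearly dependent in the fiber of $\calE$ at some point of $U$; then $0\le j\le c$. The sections $f_0,\dots,f_{j-1}$ are a basis for a subbundle $\calE'$ of $\calE$. The section $f_j$ of the bundle $\calE/\calE'$, which has rank $c-j$, has a nonempty zero locus in $U$.

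Let $\frakq\subset R$ be the prime corresponding to a generic point of this locus. In $\Spec R_\frakq$ the locus is defined by $c+(c-j)$ equations, so $\height\frakq\le 2c-j$ by Krull's height theorem. Let $S$ be the normalization of the complete local domain $R/\frakq$. It is local and module-finite over $R/\frakq$, and
\[
\dim S\ge N-2c+j\ge j+1.
\]
The open set $V$ maps to $U$, and in the pullback of $\calE$ to $V$ there is a relation
\[
f_j+\sum_{i<j}b_if_i=0\quad\text{with }b_i\in\Gamma(V,\calO_V).
\]
If $j=0$, the sum is empty. If $j\ge1$, then $S$ is normal of dimension at least two, so $\Gamma(V,\calO_V)=S$. In either case, set $b_j=1$, and $b_i=0$ for $i>j$. The pullback of $\calE$ is the sheaf on $V$ associated to $I\otimes_RS$, so $g$ vanishes on $V$.
\end{proof}

\subsection*{Vanishing of powers in the derived category}

Let $(S,\frakn)$ be a module-finite local $R$-algebra with punctured spectrum $V$. For an $R$-module $M$, write $\calK(M)$ for the restriction to $V$ of the complex of sheaves associated to $M\Ltensor_RS$. An element $x$ of $M\otimes_RS=H^0(M\Ltensor_RS)$ determines a morphism
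\[
x_V\colon\calO_V\to\calK(M)
\]
in the derived category of $V$, that is, a class in $H^0(V,\calK(M))$. To say that $x$ vanishes on $V$ means only that $x_V$ is zero on cohomology sheaves. The condition $x_V=0$ is stronger, and it is the one that we need.

For $g\in I\otimes_RS$, we write $g^t\in I^t\otimes_RS$ for its $t$-th power in the ring $\bigoplus_t I^t\otimes_RS$.

\begin{lemma}
\label{lemma:power}
Suppose $g\in I\otimes_RS$ vanishes on $V$. Then $(g^t)_V=0$ for each $t\ge c$.
\end{lemma}

\begin{proof}
Set $\calK'=\tau^{\le-1}\calK(I)$. Since $\calK(I)\in D^{\le0}(V)$, there is an exact triangle
\[
\calK'\to\calK(I)\to\calH^0(\calK(I)).
\]
The composition of $g_V$ with the second map is zero by hypothesis, so $g_V$ factors through $\calK'$. Multiplication gives a morphism $I\Ltensor_R\cdots\Ltensor_RI\to I^t$, and hence a morphism $\mu\colon\calK(I)^{\otimes t}\to\calK(I^t)$, where the tensor power is derived and taken over $\calO_V$. One has
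\[
(g^t)_V=\mu\circ(g_V)^{\otimes t},
\]
since both sides are restrictions of morphisms $S\to I^t\Ltensor_RS$ that correspond to the element $g^t$. It follows that $(g^t)_V$ factors as
\begin{equation}
\label{equation:factor}
\calO_V\to(\calK')^{\otimes t}\to\calK(I^t).
\end{equation}

The middle term lies in $D^{\le-t}(V)$. On the other hand, each point of $V$ lies over a prime $\frakp\neq\frakm$ of $R$. If $\frakp$ does not contain $I$, then $I^t_\frakp$ is free. If it does, then $R_\frakp/I^t_\frakp$ has a finite filtration with quotients free over $R_\frakp/I_\frakp$, so it has projective dimension at most $c$. In both cases $\pd_{R_\frakp}I^t_\frakp\le c-1$, and therefore
\[
\calK(I^t)\in D^{\ge-c+1}(V).
\]
This bound does not depend on $t$. When $t\ge c$, there are no nonzero morphisms from $D^{\le-t}(V)$ to $D^{\ge-c+1}(V)$, so the second map in~\eqref{equation:factor} is zero.
\end{proof}

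\subsection*{Big Cohen--Macaulay modules, and minimal generators}

We use the theorem of Hochster \cite{Hochster} in equal characteristic, and of Andr\'e \cite{Andre} in mixed characteristic, that a complete local domain $(S,\frakn)$ has a \emph{big Cohen--Macaulay module}. This is an $S$-module $B$ with $\frakn B\neq B$ on which a system of parameters for $S$ is a regular sequence. For such a module, $H^i_\frakn(B)=0$ for $i\neq\dim S$.

\begin{proposition}
\label{proposition:generator}
Let $(S,\frakn)$ be a local domain of dimension $d$ that is a module-finite $R$-algebra, and let $M$ be a finitely generated $R$-module. If $x\in M\otimes_RS$ satisfies $x_V=0$, then the image of $x$ in $M\otimes_RS/\frakn=M/\frakm M$ belongs to $\Phi_{N-d}(M)$.
\end{proposition}

\begin{proof}
Note that $S/\frakn=\FF$ because $\FF$ is algebraically closed, and that $\frakm S$ is $\frakn$-primary. Set $C=\RGamma_\frakm(M)$. The exact triangle
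\[
C\Ltensor_RS\to M\Ltensor_RS\to\RGamma(V,\calK(M))
\]
shows that $x$ lifts to an element $y$ of $H^0(C\Ltensor_RS)$.

Let $B$ be a big Cohen--Macaulay $S$-module. Choose $b\in B\setminus\frakn B$, and an $\FF$-linear functional on $B/\frakn B$ taking the class of $b$ to $1$. This factors the residue map of $S$ as a composition of $S$-linear maps
\[
S\to B\to\FF.
\]
If $T$ is an $R$-module in which each element is killed by a power of $\frakm$, then
\[
T\Ltensor_RB\ \simeq\ T\Ltensor_R\RGamma_\frakm(B)\ \simeq\ T\Ltensor_RH^d_\frakn(B)[-d].
\]
This lies in $D^{\ge d-N}$, since $R$ has global dimension $N$. Applying this to the cohomology modules of the bounded complex $\tau^{>N-d}C$, we find that
\[
(\tau^{>N-d}C)\Ltensor_RB\ \in\ D^{\ge1}.
\]
Hence the image of $y$ in $H^0(C\Ltensor_RB)$ lifts to $H^0((\tau^{\le N-d}C)\Ltensor_RB)$. Applying $B\to\FF$ to a lift gives an element of $H^0((\tau^{\le N-d}C)\Ltensor_R\FF)$ that has the same image in $M/\frakm M$ as $x$.
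\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
The elements $f_0,\dots,f_c$ exist by Lemma~\ref{lemma:spread}. If $N\le 2c$, then any $f$ works by Lemma~\ref{lemma:filtration}\,(1). Otherwise, take $S$ and $g=\sum f_i\otimes b_i$ as in Lemma~\ref{lemma:singular}, and let $f$ be the image of $g$ in $I/\frakm I$. Since some $b_i$ is a unit, $f$ is a nonzero linear combination of the classes of the $f_i$.

Let $t\ge c$. Then $(g^t)_V=0$ by Lemma~\ref{lemma:power}, and the image of $g^t$ in $I^t/\frakm I^t$ is $f^t$. Proposition~\ref{proposition:generator} gives
\[
f^t\ \in\ \Phi_{N-\dim S}(I^t)\ \subseteq\ \Phi_{2c}(I^t).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:local}]
There is a flat local homomorphism $R\to R'$, where $R'$ is a complete regular local ring with maximal ideal $\frakm R'$ and algebraically closed residue field. Nonmaximal primes of $R'$ contract to nonmaximal primes of $R$, and extension to $R'$ preserves heights, depths, and minimal numbers of generators. We may therefore replace $R$ by $R'$.

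The depth hypothesis gives $N=\dim R\ge 3c$. Suppose that $I$ is not a complete intersection. The element $f^t$ of Theorem~\ref{theorem:main} is nonzero, being a power of a nonzero linear form in algebraically independent elements. By Lemma~\ref{lemma:filtration}\,(2), $H^i_\frakm(I^t)\neq0$ for some $i\le 2c$. Since $i<N$, this module equals $H^{i-1}_\frakm(R/I^t)$. Thus $\depth R/I^t<2c$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:graded}]
We may assume that $\FF$ is algebraically closed. The ideal generated by $I$ in the $\frakm$-adic completion of $R$ satisfies the hypotheses of Theorem~\ref{theorem:main}. Apply that theorem to a minimal set of homogeneous generators of $I$, and write $f=\sum\alpha_if_i$ with $\alpha_i\in\FF$. Let $a$ be the least degree of an $f_i$ with $\alpha_i\neq0$, and let $f'$ be the sum of the terms of degree $a$.

Fix $t\ge c$. The component of $f^t\in I^t/\frakm I^t$ of degree $at$ is $(f')^t$, which is nonzero by algebraic independence. Lemma~\ref{lemma:filtration}\,(3) now gives an integer $i\le 2c$ for which the middle term of the exact sequence
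\[
{H^{i-1}_\frakm(R/I^t)}_{at-i}\to{H^i_\frakm(I^t)}_{at-i}\to{H^i_\frakm(R)}_{at-i}
\]
is nonzero. The term on the right is zero, since $H^i_\frakm(R)$ vanishes in degrees greater than $-i$. Hence the term on the left is nonzero, and we take $k=i-1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corollary:hartshorne}]
If $X$ is a complete intersection, then $R/I^c$ is Cohen--Macaulay of dimension $\dim X+1\ge 2c$. The converse follows from Theorem~\ref{theorem:graded} with $t=c$.
\end{proof}

\begin{remark}
\label{remark:asymptotic}
The asymptotic form of Theorem~\ref{theorem:local} needs only Lemmas~\ref{lemma:spread} and~\ref{lemma:singular}, together with a dimension count of the kind used in \cite{Faltings:criterion, EHU}. Let $R$ and $I$ be as in Theorem~\ref{theorem:main}, with $N>2c$. Let $Y$ be the blowup of $\Spec R$ along $I$, and let $W$ be a component of dimension $\ell(I)-1$ of its closed fiber. Choose $f_0,\dots,f_c$ to be algebraically independent in the homogeneous coordinate ring of $W$, and take $S$ and $g$ as in Lemma~\ref{lemma:singular}.

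As a section of $\calO(1)$ on $Y\times_R\Spec S$, the element $g$ vanishes on each irreducible component that is not contained in the closed fiber. It does not vanish identically on $W$, so $W$ is itself a component. Since $R$ is regular, Serre's inequality for heights shows that every component has dimension at least $\dim S$. Thus $\ell(I)\ge N-2c+1$, and the inequality of Burch and Brodmann \cite{Burch, Brodmann} gives
\[
\depth R/I^t\ \le\ N-\ell(I)\ \le\ 2c-1\quad\text{for }t\gg0.
\]
This argument does not say how large $t$ must be, so it does not suffice for the next section.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Koszul homology and complete intersections}
\label{section:koszul}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Theorem~\ref{theorem:scm} is a special case of the following, which involves only the first $c$ Koszul homology modules. The zero module is taken to have infinite depth.

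\begin{theorem}
\label{theorem:koszul}
Let $R$ be a regular local ring, and let $I$ be an ideal that is lci of height $c$ on the punctured spectrum. Let $H_i$ be the $i$-th Koszul homology module of a generating set of $I$. If
\[
\depth H_i\ge 2c+i\quad\text{for }0\le i<c,
\]
then $I$ is a complete intersection.
\end{theorem}

\begin{proof}
Let $m$ be the size of the generating set, and set $P_j=\Sym^j(R^m)$. We use the approximation complexes of Herzog, Simis, and Vasconcelos \cite{HSV}. For each $s\ge0$, there is a complex
\[
\calM_s\colon\quad 0\to H_s\otimes P_0\to H_{s-1}\otimes P_1\to\cdots\to H_0\otimes P_s\to0,
\]
whose maps are induced by the Koszul differentials $\wedge^iR^m\otimes P_j\to\wedge^{i-1}R^m\otimes P_{j+1}$, and whose homology at the right end is $\Sym^s_{R/I}(I/I^2)$.

The other homology modules have finite length. Indeed, $\calM_s$ vanishes at primes that do not contain $I$. At a nonmaximal prime containing $I$, a change of basis of $R^m$ turns the generators into a regular sequence followed by zeros. There $H_i=\wedge^iK$, where $K$ is the kernel of the split surjection $(R/I)^m\to I/I^2$, and $\calM_s$ is the usual Koszul resolution of $\Sym^s(I/I^2)$.

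Now let $s<c$. The term of $\calM_s$ in homological degree $i$ has depth at least $2c+i$. By the acyclicity lemma of Peskine and Szpiro \cite{PS}, the complex $\calM_s$ is a resolution of $\Sym^s(I/I^2)$. Chasing depths along it gives
\[
\depth\Sym^s(I/I^2)\ \ge\ \min_{0\le i\le s}(\depth H_i-i)\ \ge\ 2c.
\]
The surjection $\Sym^s(I/I^2)\to I^s/I^{s+1}$ is an isomorphism on the punctured spectrum, and its source has positive depth, so it is an isomorphism. Thus $I^s/I^{s+1}$ has depth at least $2c$ for each $s<c$, and hence so does $R/I^c$. Theorem~\ref{theorem:local} with $t=c$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:scm}]
For $i<c$, one has $\depth H_i\ge\dim R/I\ge 3c-1\ge 2c+i$, so Theorem~\ref{theorem:koszul} applies. The assertion for $X$ follows by localizing at the homogeneous maximal ideal.
\end{proof}

The result may be restated as a bound on the codimension of the non-lci locus:

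\begin{corollary}
\label{corollary:locus}
Let $I$ be a strongly Cohen--Macaulay ideal of height $c\ge1$ in a regular local ring $R$. If $\frakq$ is minimal among the primes containing $I$ at which $I$ is not a complete intersection, then $\height\frakq\le 4c-2$.
\end{corollary}

\begin{proof}
The ideal $I_\frakq$ is strongly Cohen--Macaulay. It is lci of height $c$ on the punctured spectrum of $R_\frakq$, by the choice of $\frakq$ and the unmixedness of $I$. Theorem~\ref{theorem:scm} gives $\height\frakq-c\le 3c-2$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The $\Ext$ modules of powers}
\label{section:ext}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We return to the graded notation of the introduction. Eisenbud, Musta\c{t}\u{a}, and Stillman ask which ideals $J$ of $R$ have the property that the maps $\Ext^k_R(R/J,R)\to H^k_J(R)$ are injective, and which ideals $I$ admit a chain of such ideals cofinal with the powers of $I$, \cite[Questions~6.1 and~6.2]{EMS}. The powers themselves form such a chain for complete intersections, and for generic maximal minors in characteristic zero \cite[\S4]{RWW}; see \cite[\S4]{BBLSZ} for other known cases.

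We need the following vanishing theorem of Barth type: if $X\subset\PP^n$ is lci of pure codimension $c$, then
\[
H^k_I(R)=0\quad\text{for each }k\ge 2c.
\]
This goes back to Ogus \cite{Ogus} in characteristic zero, and to Peskine and Szpiro \cite{PS} in positive characteristic. It is also a special case of the criterion of Faltings \cite{Faltings:local}, see \cite[Theorem~2.5]{HL}. Combined with Theorem~\ref{theorem:graded}, it shows where injectivity fails:

\begin{proposition}
\label{proposition:kernel}
Let $X\subset\PP^n$ be lci of pure codimension $c$, with $\dim X\ge 3c-2$. Suppose that $X$ is not a complete intersection, and let $a$ be as in Theorem~\ref{theorem:graded}. Then, for each $t\ge c$, there is an integer $k$ with $k\ge n+2-2c\ge 2c$ such that
\[
{\Ext^k_R(R/I^t,R)}_{1-k-at}\neq0,\quad\text{whereas}\quad H^k_I(R)=0.
\]
\end{proposition}

\begin{proof}
By Theorem~\ref{theorem:graded}, ${H^i_\frakm(R/I^t)}_{at-i-1}\neq0$ for some $i\le 2c-1$. Set $k=n+1-i$. By graded local duality, the dual of this vector space is the component of $\Ext^k_R(R/I^t,R)$ of degree
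\[
-(at-i-1)-(n+1)=1-k-at.
\]
Since $n=\dim X+c\ge 4c-2$, we have $k\ge n+2-2c\ge 2c$, and so $H^k_I(R)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:ext}]
Assume (1). Then $R/I^t$ is Cohen--Macaulay, so $\Ext^k_R(R/I^t,R)$ vanishes for $k\neq c$. Since $c$ is the grade of $I$, the natural map identifies $\Ext^c_R(R/I^t,R)$ with the annihilator of $I^t$ in $H^c_I(R)$. This proves (2), which evidently implies (3). Finally, (3) implies (1) by Proposition~\ref{proposition:kernel}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Examples}
\label{section:examples}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The first two examples show that our bounds are optimal in codimensions two and three.

\begin{example}
\label{example:2x3}
Let $I$ be generated by the size two minors of a $2\times3$ matrix of indeterminates, so that $X=\PP^1\times\PP^2\subset\PP^5$. This variety is smooth, is not a complete intersection, and has $c=2$ and $\dim X=3c-3$. The resolutions of the powers of $I$ in \cite{ABW} give
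\[
\depth R/I=4\qquad\text{and}\qquad\depth R/I^t=3\quad\text{for }t\ge2.
\]
Thus Theorem~\ref{theorem:local} fails if $t\ge c$ is replaced by $t\ge c-1$, and also if $2c$ is replaced by $2c-1$. Perfect ideals of height two are licci, hence strongly Cohen--Macaulay \cite{Huneke}, so the bounds in Theorem~\ref{theorem:scm} and Corollary~\ref{corollary:locus} are optimal. In characteristic zero all the maps in Theorem~\ref{theorem:ext} are injective by \cite[\S4]{RWW}, so the bound on $\dim X$ there is optimal as well.

In Theorem~\ref{theorem:graded} one must have $a=2$ and $k=3$, so
\[
H^2(X_t,\calO_{X_t}(2t-4))\neq0\quad\text{for each }t\ge2.
\]
In the table of \cite[Example~5.1]{BBLSZ}, these groups account for the last nonzero entry of each row.
\end{example}

\begin{example}
\label{example:pfaffian}
Let $I$ be generated by the size four Pfaffians of a $5\times5$ alternating matrix of indeterminates. Then $X\subset\PP^9$ is the Grassmannian of lines in $\PP^4$, with $c=3$ and $\dim X=3c-3$. By \cite{BS} or \cite{KU},
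\[
\depth R/I=\depth R/I^2=7\qquad\text{and}\qquad\depth R/I^t=5\quad\text{for }t\ge3.
\]
Again the depth is at least $2c$ for $t<c$, and equals $2c-1$ for $t\ge c$. Gorenstein ideals of height three are licci, so the bounds in Theorem~\ref{theorem:scm} and Corollary~\ref{corollary:locus} are optimal for $c=3$. Since $\pd_RR/I^t\le5$, condition (3) of Theorem~\ref{theorem:ext} holds although (1) does not. Theorem~\ref{theorem:graded} gives $H^4(X_t,\calO_{X_t}(2t-6))\neq0$ for each $t\ge3$.
\end{example}

The remaining examples concern the hypotheses of Theorem~\ref{theorem:local}. It does not suffice that $I$ be generically a complete intersection:

\begin{example}
\label{example:nonlci}
Adjoin $r$ new indeterminates to the ring in Example~\ref{example:2x3}. The extended ideal is a prime of height two that is not a complete intersection, and the quotient by each of its powers has depth at least $3+r$.
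\end{example}

Nor does it suffice that $R$ be Cohen--Macaulay with an isolated singularity:

\begin{example}
\label{example:nonregular}
For $m\ge3$, let $R=\FF[u_iv_j\mid 1\le i\le2,\ 1\le j\le m]$ be the homogeneous coordinate ring of $\PP^1\times\PP^{m-1}$, and let $I=(u_1v_1,u_2v_1)$. This ideal has height one and is locally principal on the punctured spectrum, but it is not principal. One has
\[
I^t\cong\bigoplus_jH^0(\PP^1\times\PP^{m-1},\calO(j,j-t)).
\]
By the K\"unneth formula, the line bundles $\calO(j,j-t)$ have no cohomology in degrees $1,\dots,m-2$, so $\depth I^t\ge m$. As $R$ has depth $m+1$, it follows that $\depth R/I^t\ge m-1\ge2$ for each $t\ge1$.
\end{example}

\end{document}
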